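\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,enumitem,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\sPSh}{\mathsf{sPSh}}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\cH}{\mathsf{H}}
\newcommand{\cI}{\mathsf{I}}
\newcommand{\cJ}{\mathsf{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
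\newcommand{\pp}{\mathbin{\hat\times}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{The constructive homotopy theory of spaces and higher toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Without excluded middle or choice, we characterize the homotopy theory of spaces by a universal property and interpret homotopy type theory in the higher toposes over it. Simplicial sets form the free cocompletion of a point among the derivators in which the half-line is contractible, and among no larger class. The higher sheaves on any small simplicial category are presented, provably constructively, by a model of type theory with univalent universes closed under pushouts. This is a constructive form of Shulman's theorem. Finally, the equivariant model structure on cartesian cubical sets presents spaces if and only if excluded middle holds.
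\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Constructive models and homotopy types}

Voevodsky interpreted homotopy type theory (HoTT) in Kan complexes \cite{KL}, and Shulman extended the interpretation to all Grothendieck $\infty$-toposes \cite{Shu19}. Because of these theorems, a proof in HoTT is a proof about spaces and about sheaves of spaces. Both theorems use excluded middle and choice, although the type theory uses neither.

Cubical models such as \cite{CCHM} are constructive, but several of them have the wrong homotopy theory. Awodey, Cavallo, Coquand, Riehl, and Sattler \cite{ACCRS} repaired the cartesian cubical model by requiring box fillers to respect permutations of coordinates. They build their \emph{equivariant} model constructively and prove that it presents spaces. That last proof is classical, so it does not tell a constructive mathematician what the theorems of HoTT are about.

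\subsection{Three questions}

The first difficulty is to say what should be proved. Homotopy theories that agree classically may come apart constructively, and \cite[\S1.6.2]{ACCRS} leaves open how to recognize the right one. Shulman \cite{Shu23} proposed a criterion. By classical theorems of Heller \cite{Hel} and Cisinski \cite{Cis08}, spaces form the free cocomplete \emph{derivator} on one object, and this property makes no prior reference to spaces. Shulman proved a truncated analogue constructively, for setoids. Does some constructive homotopy theory have the untruncated property?

Second, does HoTT have constructive models in that homotopy theory and in the higher toposes over it? A constructive version of \cite{Shu19} is proposed as a goal in \cite[\S1.7.1]{ACCRS}. Coquand, H\"ofer, and Sattler \cite{CHS} have since built constructive sheaf models of HoTT, and they conjecture that these present higher categories of sheaves.

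Third, is classical logic needed to compare the equivariant model with spaces?

\subsection{Results}

For a small category $\cI$, let $\Hot(\cI)$ be the localization of $\sSet^\cI$ at the levelwise weak equivalences of the constructive Kan--Quillen model structure \cite{Hen,GSS}. The \textbf{half-line} is the poset
\[
 \cH=\{0<1>2<3>4<\cdots\}.
\]
Call an object $M$ of a left derivator \textbf{archimedean} if the canonical map $\colim_\cH M\to M$ from the colimit of the constant diagram is invertible. Call the derivator archimedean if all its objects are.

\begin{thm}\label{thm:A}
Constructively, $\Hot$ is an archimedean left derivator. For every left derivator $\DD$, evaluation at the point is an equivalence from the category of cocontinuous morphisms $\Hot\to\DD$ to the category of archimedean objects of $\DD(1)$.
\end{thm}

So $\Hot$ is the free cocompletion of a point among archimedean left derivators. This determines it up to equivalence, and the class cannot be enlarged. Every left derivator in the classical sense is archimedean (Proposition~\ref{prop:pointwise}), but the weaker axioms suited to a setting without choice do not imply the condition (Example~\ref{ex:ultra}).

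Next let $\cC$ be a small simplicial category and $p$ a map of simplicial presheaves on it, for instance the sum of a set of covering sieves. Following \cite{ABFJ}, a \emph{sheaf} is a fibrant presheaf that is local for all homotopy pullbacks of the iterated diagonals of $p$ (Definition~\ref{defn:sheaf}). As in \cite{ACCRS}, a \emph{model of HoTT} is a model of Martin-L\"of type theory with $\Pi$-types, $\Sigma$-types, identity types, and univalent universes closed under these.

\begin{thm}\label{thm:B}
Constructively, for every $\cC$ and $p$ there is a model of HoTT whose closed types present the homotopy theory of sheaves. Its universes contain a type of natural numbers and are closed under finite sums and pushouts, with computation rules holding up to identity.
\end{thm}

Here \emph{present} means that there are functors in both directions that preserve weak equivalences, together with natural weak equivalences from the identities to the two composites. Such functors induce equivalences on the homotopy categories of diagrams of every shape. When $\cC$ and $p$ are trivial, the closed types therefore have the universal property of Theorem~\ref{thm:A}. Classically, every Grothendieck $\infty$-topos arises from some $\cC$ and $p$: write it as an accessible left exact localization of presheaves \cite[6.1.0.4]{Lur} and let $p$ be the sum of a set of generating maps.

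\begin{thm}\label{thm:C}
Constructively, the following are equivalent.
\begin{enumerate}
\item Excluded middle: every subset of a singleton is decidable.
\item Triangulation, with its left adjoint, is a Quillen equivalence between the equivariant and Kan--Quillen model structures.
\item The prederivator of the equivariant model structure is equivalent to $\Hot$.
\end{enumerate}
\end{thm}

Thus choice can be removed from the comparison theorem of \cite{ACCRS}, while excluded middle cannot be removed, whichever comparison functor is used.

\subsubsection{Outline}
The common obstacle is that one cannot decide whether a cell is degenerate.
\begin{itemize}
\item In \S\ref{sec:simplicial} we construct a cofibrant replacement of simplicial presheaves that ignores degeneracies and preserves all colimits.
\item In \S\ref{sec:universal} we prove Theorem~\ref{thm:A}. A derivator need not support induction over an infinite family, so we cannot argue one cell at a time. We instead treat all the stages of Kan's $\Ex^\infty$ at once, using homotopies parametrized by the half-line.
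\item In \S\ref{sec:models} we prove Theorem~\ref{thm:B}. The right adjoint of our cofibrant replacement gives a left exact modality on a cubical model, and the same adjunction identifies the modal types.
\item In \S\ref{sec:equivariant} we prove Theorem~\ref{thm:C}, using an explicit equivariant fibration whose sections decide a given proposition.
\end{itemize}

\subsubsection{Constructivity}\label{sssec:constructivity}
We work in constructive set theory with a cumulative sequence of universes $V_0\in V_1\in\cdots$ closed under W-types \cite{Acz}. No form of choice is assumed, and \emph{small} means $V_0$-small. A monomorphism of presheaves is \textbf{decidable} if each component is complemented.

As in \cite{Hen,GSS}, a lifting property is witnessed by a function choosing lifts, and assertions such as being a weak equivalence are witnessed by the corresponding data. A property is asserted of a \emph{family} when its witnesses are given as a function of the index. For weak equivalences, this amounts to saying that the sum of the family is a weak equivalence. The word \emph{levelwise} is always meant in this sense. Each proof below constructs its witnesses from the given ones and so applies to families. Alternatively, one can regard an $S$-indexed family of presheaves on a category as one presheaf on $S$ copies of that category.

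\subsection{Related and future work}

\subsubsection{Derivators}
Theorem~\ref{thm:A} answers the question of \cite{Shu23} in the sharp form given above. Its proof borrows Quillen's argument for his Theorem~A \cite{Qui} and the bisimplicial treatment of $\Ex$ in \cite{Cis04}. We take the constructive Kan--Quillen model structure from Henry \cite{Hen} and Gambino, Sattler, and Szumi{\l}o \cite{GSS}, where semisimplicial cofibrant replacements also appear.

\subsubsection{Models of HoTT}
Sattler \cite{Sat} has announced a model of HoTT that constructively presents spaces, obtained from a semisimplicial modality on presheaves over finite posets. That idea, and the case of Theorem~\ref{thm:B} with $\cC$ and $p$ trivial, are his. Cobar constructions are used to correct presheaf models in \cite{Shu19,CRS,CHS}, and our modality combines the two devices. What we add is the constructive identification of the resulting homotopy theory for all $\cC$ and $p$. This is the statement conjectured in \cite{CHS}, proved for a variant of their construction. We do not compare the two modalities.

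We also do not obtain judgmental computation rules for the inductive types in Theorem~\ref{thm:B}. The methods of \cite{CRS} may provide them.

\subsubsection{Obstructions}
Undecidable degeneracy was first turned into a countermodel by Bezem and Coquand \cite{BC}, for Voevodsky's interpretation. Theorem~\ref{thm:C} shows that the equivariant model avoids this obstruction in its construction but meets it again in the comparison with spaces.

\section{Simplicial presheaves}\label{sec:simplicial}

Constructively, a simplicial set need not be cofibrant. After recalling the model structure in \S\ref{ssec:kq}, we show in \S\ref{ssec:fat} that gluing along decidable monomorphisms is nevertheless homotopy invariant. In \S\ref{ssec:bar} we pass to presheaves.

\subsection{The Kan--Quillen model structure}\label{ssec:kq}

Write $\partial_n\colon\partial\Delta^n\to\Delta^n$ for the boundary inclusion and $\pp$ for the pushout product.

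\begin{thm}[\cite{Hen,GSS}]\label{thm:kq}
There is a proper cartesian model structure on $\sSet$ whose fibrations are the Kan fibrations and whose trivial fibrations are the maps lifting against the $\partial_n$. Its cofibrations are decidable monomorphisms. The cofibrant objects are those in which degeneracy is decidable, and they are built by attaching their nondegenerate simplices in order of dimension. For cofibrant $X$, the maps $\Ex^kX\to\Ex^{k+1}X$ are cofibrations, and $X\to\Ex^\infty X$ is a weak equivalence into a Kan complex.
\end{thm}

A product of two trivial fibrations with cofibrant domains is another such map. Hence $K\times-$ preserves all weak equivalences for every $K$, and simplicial homotopy equivalences are weak equivalences. For a set $S$, we give $\sSet^S\simeq\sSet_{/S}$ the slice model structure. Reindexing along a function is both left and right Quillen, so it preserves all weak equivalences.

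\begin{lem}\label{lem:fibres}
A Kan fibration $X\to Y$ is trivial if its fibres over the vertices of $Y$ form a weakly contractible family.
\end{lem}
\begin{proof}
For $y\colon\Delta^n\to Y$, the inclusion into $y^*X$ of the fibre over $0$ is a weak equivalence by right properness. So the maps $y^*X\to\Delta^n$ form a family of trivial fibrations. Every lifting problem against $\partial_n$ factors through one of them.
\end{proof}

\subsection{Forgetting degeneracies}\label{ssec:fat}

Let $\Delta_+\subset\Delta$ be the subcategory of injections. The forgetful functor $U$ to semisimplicial sets is cocontinuous and has a left adjoint $L$. Put $\widetilde X=LUX$. A decidable monomorphism of semisimplicial sets is built by attaching the simplices of its complement, so $L$ sends it to a cofibration. In particular, $X\mapsto\widetilde X$ is cocontinuous and sends decidable monomorphisms to cofibrations.

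The join $1\star K$ is obtained from a semisimplicial set $K$ by adding a new first vertex and one $(n+1)$-simplex for each $n$-simplex. A \textbf{cone} on $K$ is a retraction of $K\to1\star K$. If a poset $P$ has a least element, prefixing that element defines a cone on the underlying semisimplicial set of its nerve $NP$.

\begin{lem}\label{lem:cone}
If $q\colon X\to Y$ is a trivial fibration, then $\widetilde q$ is a homotopy equivalence. If moreover $Y=\Delta^n$, then $UX$ has a cone.
\end{lem}
\begin{proof}
By adjunction, $Uq$ lifts against decidable monomorphisms, so it has a section $s$. Put $K=UX$. A simplex of $LK\times\Delta^1$ consists of an element of some $K_m$ and a map $[k]\to[m]\times[1]$ with surjective first component. It is nondegenerate exactly when this map is injective. The nondegenerate simplices thus form a semisimplicial set $K'$, with $LK'\cong LK\times\Delta^1$, that contains the two ends $K+K$ decidably. Extend $(\id,s\circ Uq)\colon K+K\to K$ to $K'$ over the constant homotopy $K'\to UY$. Applying $L$ gives a homotopy from the identity to $Ls\circ\widetilde q$.

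For the last claim, extend the identity of $K$ over $1\star K\to1\star U\Delta^n\to U\Delta^n$.
\end{proof}

\begin{prop}\label{prop:fat}
The counit $\widetilde X\to X$ is a weak equivalence for every simplicial set $X$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:cone} we may assume $X$ cofibrant. Both sides preserve colimits and cofibrations. Induction over skeleta, using the gluing lemma for cofibrant objects, reduces us to $X=\Delta^n$. Then $UX$ has a cone, so $\widetilde X$ is a retract of the contractible simplicial set $\Delta^0\star\widetilde X$.
\end{proof}

The \textbf{fat realization} of $W\colon\Delta_+^\op\to\sSet$ is $\|W\|=\int^{[n]\in\Delta_+}W_n\times\Delta^n$. For the diagram of discrete simplicial sets $UX$ it is $\widetilde X$.

\begin{cor}\label{cor:gluing}
The following hold without cofibrancy hypotheses.
\begin{enumerate}
\item Pushouts along decidable monomorphisms, colimits of sequences of decidable monomorphisms, and fat realizations are invariant under levelwise weak equivalence.
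\item The decidable monomorphisms that are weak equivalences are closed under sums, pushouts, sequential composition, and pushout product with decidable monomorphisms.
\end{enumerate}
\end{cor}
\begin{proof}
For pushouts and sequences, apply $X\mapsto\widetilde X$ to reduce to cofibrations between cofibrant objects. A fat realization is built from pushouts along the maps $W_n\times\partial_n$. Part (ii) follows from (i), the invariance of products, and 2-of-3.
\end{proof}

\subsection{A cocontinuous cofibrant replacement}\label{ssec:bar}

Let $\cC$ be a small simplicially enriched category, with no condition on its hom-objects. Write $\sPSh(\cC)$ for the category of enriched presheaves and $y(c)$ for the representables.

\begin{prop}\label{prop:projective}
The levelwise weak equivalences and fibrations define a right proper simplicial model structure on $\sPSh(\cC)$. Its cofibrations are generated by the maps $y(c)\times\partial_n$ and are decidable monomorphisms.
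\end{prop}
\begin{proof}
Run the small object argument for $\omega$ steps on these maps, and on the products of the $y(c)$ with horn inclusions. Each step is a decidable monomorphism, so each lifting problem factors through a least stage. This supplies lifting functions. Relative cell complexes of the second kind are levelwise weak equivalences by Corollary~\ref{cor:gluing}, and the retract argument gives the model structure. Right properness and the simplicial axiom are checked levelwise.
\end{proof}

\begin{con}\label{con:bar}
The functor $X\mapsto(UX(c))_{c}$ from $\sPSh(\cC)$ to families of semisimplicial sets has a left adjoint. The resulting comonad is $GX=\sum_cy(c)\times\widetilde{X(c)}$. Define $BX=\|G^{\bullet+1}X\|$, with augmentation $b_X\colon BX\to X$.
\end{con}

\begin{prop}\label{prop:bar}
The functor $B$ has a right adjoint $B^*$ and sends decidable monomorphisms to cofibrations. Each $b_X$ is a weak equivalence. In particular, $B$ is left Quillen.
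\end{prop}
\begin{proof}
Since $G$ is cocontinuous, so is $B$. The category $\sPSh(\cC)$ is an ordinary presheaf category (see \S\ref{ssec:cubical}), so $B$ has a right adjoint. The functor $G$ sends a decidable monomorphism $m$ to a cofibration. Then $Bm$ is a sequential composite of pushouts of the cofibrations $G^{n+1}m\pp\partial_n$.

Fix $c$ and put $W_n=LU(G^{n+1}X(c))$ for $n\ge-1$. By Proposition~\ref{prop:fat} and Corollary~\ref{cor:gluing}, it suffices to show that $\|W\|\to W_{-1}$ is a weak equivalence. The unit of the adjunction defining $G$ gives extra degeneracies $s\colon W_n\to W_{n+1}$. Multiply them by the maps $\Delta^n\times\Delta^1\to\Delta^0\star\Delta^n$ that collapse one end. The products assemble to a homotopy between the identity of $\|W\|$ and the composite $\|W\|\to W_{-1}\xrightarrow{s}W_0\to\|W\|$. So the augmentation is a homotopy equivalence.
\end{proof}

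\section{The universal property of spaces}\label{sec:universal}

In \S\ref{ssec:derivators} we collect what we need about derivators. In \S\ref{ssec:tensor} we define the tensor of a simplicial set with an object of a derivator, and in \S\ref{ssec:invariance} we prove that it is homotopy invariant. Theorem~\ref{thm:A} follows in \S\ref{ssec:free}.

\subsection{Left derivators}\label{ssec:derivators}

A \textbf{prederivator} is a 2-functor $\DD$ that assigns a category $\DD(\cI)$ to each small category $\cI$ and a restriction functor $u^*\colon\DD(\cJ)\to\DD(\cI)$ to each $u\colon\cI\to\cJ$. Write $\cI_0$ for the discrete category of objects of $\cI$.

\begin{defn}[cf.\ \cite{Shu23}]
A \textbf{left derivator} is a prederivator with the following properties.
\begin{enumerate}[label=(D\arabic*)]
\item It sends finite sums to products.
\item Each restriction $\DD(\cI)\to\DD(\cI_0)$ reflects isomorphisms.
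\item Each $u^*$ has a specified left adjoint $u_!$.
\item Let $u\colon\cI\to\cJ$ and $v\colon S\to\cJ$ with $S$ discrete, and let $p,q$ be the projections of the comma category $u/v$. Then the mate $q_!p^*\to v^*u_!$ is invertible.
\end{enumerate}
A morphism is a pseudonatural transformation. It is \textbf{cocontinuous} if its mates with respect to all the $u_!$ are invertible. Maps between morphisms are modifications.
\end{defn}

The classical form of (D2) tests one object of $\cI$ at a time. In a homotopy category, that would require choosing a homotopy inverse at each object. We never use (D1), so our results apply equally if it is strengthened.

Fix a left derivator $\DD$ and $M\in\DD(1)$, and write $M$ also for its restriction to any category. For $p\colon\cE\to\cI$ put $\br\cE=p_!M\in\DD(\cI)$. The counits make this functorial in categories over $\cI$. Call $w\colon\cE\to\cE'$ \textbf{acyclic} if the counit $w_!M\to M$ is invertible. In that case $\br w$ is invertible over any base.

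A family of categories is \textbf{contractible} if each identity functor is joined to a constant functor by a given zigzag of natural transformations, whose length and directions \emph{do not depend on the index}. All opfibrations below are split.

\begin{lem}\label{lem:calculus}
Let $w\colon\cE\to\cE'$ be a functor.
\begin{enumerate}
\item If $w$ is an opfibration, then $w_!$ commutes with base change along every functor into $\cE'$.
\item If the slices $w/e'$ form a contractible family, then $w$ is acyclic. The same holds if $w$ is an opfibration whose fibres form a contractible family.
\item If $w$ lies over a discrete category and the coslices $e'/w$ form a contractible family, then $\br w$ is invertible.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By (D2) and pasting of mates, it suffices to treat $v\colon S\to\cE'$ with $S$ discrete. The inclusion $r\colon v^*\cE\to w/v$ has a left adjoint $l$ over $S$. Let $q\colon w/v\to S$ be the projection. Since $r^*\dashv l^*$, the canonical map $(qr)_!r^*\to q_!$ is conjugate to the identity of $q^*=l^*(qr)^*$. Now apply (D4).

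(ii) Let $\pi\colon\cI\to S$ be the sum of a contractible family, and let $s$ be the section picking out the constant values. Consider $\phi\colon\pi^*X\to\pi^*Y$. A natural transformation $f\Rightarrow g$ between endofunctors of $\cI$ over $S$ forces $f^*\phi=g^*\phi$. Hence $\phi=\pi^*s^*\phi$. So $\pi^*$ is fully faithful and $\pi$ is acyclic. Both claims now follow from (D2), using (D4) or (i) respectively.

(iii) Let $\Tw(w)$ be the category of elements of $\Hom(-,w-)\colon\cE'^\op\times\cE\to\Set$. Its projections to $\cE'^\op$ and $\cE$ are opfibrations with fibres $e'/w$ and $(\cE'/we)^\op$, so they are acyclic by (ii). The span $\cE\leftarrow\Tw(w)\to\cE'^\op$ maps to the span $\cE'\leftarrow\Tw(\id)\to\cE'^\op$, by $w$ on the left and the identity on the right. Apply 2-of-3.
\end{proof}

\begin{prop}\label{prop:pointwise}
If the evaluation functors $\DD(\NN)\to\DD(1)$ jointly reflect isomorphisms, then $\DD$ is archimedean.
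\end{prop}
\begin{proof}
Define $w\colon\cH\to\omega$ by $w(n)=\lceil n/2\rceil$. Each slice $w/k=\{0,\dots,2k\}$ is a finite zigzag and is contractible on its own. So $w_!M\to M$ is invertible at each $k$, and hence invertible by the hypothesis and (D2). Finally, $\omega$ has an initial object.
\end{proof}

\begin{ex}\label{ex:ultra}
Working classically, let ${}^*\cI$ be the ultrapower of $\cI$ by a nonprincipal ultrafilter on $\NN$. This operation is a 2-functor that preserves finite sums, sets of objects, and comma categories. So $\DD(\cI)=\Set^{{}^*\cI}$ satisfies (D1)--(D4). It is not archimedean, because ${}^*\cH$ is disconnected.
\end{ex}

\begin{prop}
The prederivator $\Hot$ is a left derivator. Its restriction functors also have right adjoints.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:projective}, $\Hot(\cI)$ is the homotopy category of a model category. Axiom (D1) is clear. Every morphism of $\Hot(\cI)$ is isomorphic to the image of a map of diagrams, and a map inverted in $\Hot(\cI_0)$ is a weak equivalence. This gives (D2). The strict adjunction $u_!\dashv u^*$ is Quillen, which gives (D3).

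For (D4), the restriction of $\cI(a,-)$ along $p\colon u/v\to\cI$ is the sum of the representables at the objects over $a$. So $p^*$ preserves cofibrant objects, and on these the derived mate is the strict one, which is invertible. Lastly, $Bu^*$ is left Quillen and naturally weakly equivalent to $u^*$, by Proposition~\ref{prop:bar}.
\end{proof}

\subsection{Tensoring with a simplicial set}\label{ssec:tensor}

\begin{con}
For $X\colon\cI\to\sSet$, let $\el X\to\cI\times\Delta^\op$ be its discrete opfibration of elements, and let $\el_+X$ be the restriction to $\cI\times\Delta_+^\op$. Both are opfibrations over $\cI$. Define
\[
 X\otimes M=\br{\el_+X}\in\DD(\cI).
\]
This is functorial in $X$ and $M$. It is pseudonatural in $\cI$ by Lemma~\ref{lem:calculus}(i).
\end{con}

A cone on $UX$ defines an endofunctor of $\el_+X$ with natural transformations to the identity and to a constant functor. So a family of cones makes the corresponding family of categories $\el_+X$ contractible. In particular, $\Delta_+^\op=\el_+\Delta^0$ is contractible and $\Delta^0\otimes M\cong M$.

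A diagram $X$ is \textbf{degreewise free} if each $X_n\colon\cI\to\Set$ is given as a sum of representables. Examples are the cell complexes in $\sSet^\cI$ and, for $\cI=S\times\omega$, the sequences of decidable monomorphisms.

\begin{lem}\label{lem:cocontinuous}
If $X$ is degreewise free and $u\colon\cI\to\cJ$, then the canonical map $u_!(X\otimes M)\to(u_!X)\otimes M$ is invertible. Here $u_!X$ is the strict Kan extension.
\end{lem}
\begin{proof}
The map is induced by $w\colon\el_+X\to\el_+(u_!X)$. Consider $y\in(u_!X)(j)_n$. The slice $w/y$ has a reflective subcategory consisting of the triples $(a,\ x\in X(a)_n,\ f\colon ua\to j)$ that represent $y$. The reflection passes to the specified $n$-dimensional face. If $X_n=\sum_s\cI(a_s,-)$, then $y$ is a pair $(s,g\colon ua_s\to j)$, and $(a_s,\id,g)$ is initial in this subcategory. So $w$ is acyclic by Lemma~\ref{lem:calculus}(ii).
\end{proof}

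\begin{lem}\label{lem:tensor}
Let $S$ be a set.
\begin{enumerate}
\item The functor $-\otimes M$ inverts the trivial fibrations of $\sSet^S$.
\item If $M$ is archimedean, this functor inverts the projection $X\times N\cH\to X$ for every $X\in\sSet^S$. Conversely, $M$ is archimedean if it inverts $N\cH\to\Delta^0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $X\to Y$ be a trivial fibration. The coslice of $\el_+X\to\el Y$ at $y\colon\Delta^n\to Y$ is $\el_+(y^*X)$. These form a contractible family by Lemma~\ref{lem:cone}. So $\br{\el_+X}\to\br{\el Y}$ is invertible by Lemma~\ref{lem:calculus}(iii). The same applies to the identity of $Y$, and the claim follows by 2-of-3.

(ii) Taking the first element of a chain defines a functor $\el_+(X\times N\cH)\to\el X\times\cH$. Its coslice at an $n$-simplex and $h\in\cH$ is $\el_+N([n]\times\cH_{\ge h})$, and the poset here has a least element. By Lemma~\ref{lem:calculus}(iii) and the proof of (i), the map in question is isomorphic to $\br{\el X\times\cH}\to\br{\el X}$. If $\cH\to1$ is acyclic, then so is its base change $\el X\times\cH\to\el X$. For the converse take $X=\Delta^0$ and note that $\el X=\Delta^\op$ has an initial object.
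\end{proof}

\subsection{Homotopy invariance}\label{ssec:invariance}

In this subsection $M$ is archimedean. Two maps in $\sSet^S$ are \textbf{chain homotopic} if their components at each $s\in S$ are joined by a given finite chain of simplicial homotopies. The length of the chain \emph{may} depend on $s$.

\begin{lem}\label{lem:chains}
The functor $-\otimes M$ identifies chain homotopic maps. Hence it inverts chain homotopy equivalences.
\end{lem}
\begin{proof}
After inserting constant homotopies, the chains assemble to a map $X\times N\cH\to Y$. The two given maps are its restrictions along two sections of $X\times N\cH\to X$, namely the vertex $0$ and a vertex depending on $s$. By Lemma~\ref{lem:tensor}(ii), these sections have the same image under $-\otimes M$.
\end{proof}

\begin{lem}\label{lem:ex}
For $X\in\sSet^S$, the map $(X\to\Ex^kX)_{k\in\NN}$ of $\sSet^{S\times\NN}$ is inverted by $-\otimes M$.
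\end{lem}
\begin{proof}
First, the family $\Sd^k\Delta^m$ is chain homotopy equivalent to the point. By recursion on $k$, it suffices to see that subdivision sends comparable maps $f\le g$ of finite posets to maps joined by a zigzag. We can pass from $f$ to $g$ by changing one value at a time, always at a maximal element where they differ. If $f$ and $g$ differ at only one element, then $f(\sigma)\cup g(\sigma)$ is a chain for every chain $\sigma$, and it contains both $f(\sigma)$ and $g(\sigma)$.

For a family $W$ of bisimplicial sets, let $\br W$ be the value of $\br-$ on its category of elements over $\Delta_+^\op\times\Delta_+^\op$. Suppose that $-\otimes M$ inverts the family of rows, or of columns, of a map $W\to W'$. Then $\br W\to\br{W'}$ is invertible: push forward first to the corresponding factor $\Delta_+^\op$, and use (D2) and Lemma~\ref{lem:calculus}(i).

Now consider the following diagram of bisimplicial sets in $(m,n)$, indexed by $S\times\NN$:
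\[
\begin{tikzcd}
\Hom(\Delta^m,X)\ar[r]\ar[d]&\Hom(\Delta^m\times\Delta^n,X)\ar[d]&\Hom(\Delta^n,X)\ar[l]\ar[d,equal]\\
\Hom(\Sd^k\Delta^m,X)\ar[r]&\Hom(\Sd^k\Delta^m\times\Delta^n,X)&\Hom(\Delta^n,X).\ar[l]
\end{tikzcd}
\]
For fixed $m$, the lower right map is the chain homotopy equivalence $X\to X^{\Sd^k\Delta^m}$. For fixed $n$, the lower left map is $\Ex^k$ applied to the homotopy equivalence $X\to X^{\Delta^n}$. The functor $\Ex^k$ preserves homotopies, since it preserves products and receives a natural map from the identity. The upper row is the case $k=0$. By Lemma~\ref{lem:chains}, $\br-$ inverts all four horizontal maps, and so it inverts the left vertical map.

On categories of elements, that map is the product of $\el_+X\to\el_+\Ex^kX$ with $\Delta_+^\op$. Projecting away this contractible factor is acyclic, which proves the claim.
\end{proof}

\begin{prop}\label{prop:invariance}
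The functors $-\otimes M$ define a cocontinuous morphism $\Hot\to\DD$.
\end{prop}
\begin{proof}
We show that levelwise weak equivalences are inverted. By (D2) we may work over a set $S$, and by Lemma~\ref{lem:tensor}(i) we may assume all objects cofibrant.

Let $X$ be cofibrant. By Lemma~\ref{lem:ex} and (D2), the map from the constant sequence at $X$ to the sequence $(\Ex^kX)_k$ is inverted in $\DD(S\times\omega)$. Both sequences are degreewise free by Theorem~\ref{thm:kq}. So $X\to\Ex^\infty X$ is inverted, by Lemma~\ref{lem:cocontinuous}. If $f$ is a weak equivalence between cofibrant objects, then $\Ex^\infty f$ is a weak equivalence between cofibrant Kan complexes. It is a homotopy equivalence, so it is inverted, and therefore so is $f$.

The functors and their pseudonaturality isomorphisms thus descend to the localizations. Cocontinuity follows from Lemma~\ref{lem:cocontinuous}, because derived Kan extensions are computed strictly on cell complexes.
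\end{proof}

\subsection{The free cocompletion of a point}\label{ssec:free}

It remains to see that every simplicial set, cofibrant or not, is canonically a homotopy colimit of points.

\begin{prop}\label{prop:density}
For $\DD=\Hot$ there are isomorphisms $X\otimes M\cong X\times M$, natural in $X\in\sSet^\cI$ and compatible with restriction in $\cI$.
\end{prop}
\begin{proof}
Left Kan extension along the discrete opfibration $\el_+X\to\cI\times\Delta_+^\op$ takes sums over fibres, so it preserves all weak equivalences. Hence $X\otimes M$ is the homotopy colimit over $\Delta_+^\op$ of $[n]\mapsto X_n\times M$. Consider the maps of diagrams
\[
 X_n\times M\longrightarrow X^{\Delta^n}\times M\longleftarrow X\times M .
\]
The second is a levelwise homotopy equivalence, so the zigzag transposes to $\tau\colon X\otimes M\to X\times M$. The zigzag is natural in $X$ and commutes strictly with restriction in $\cI$. Its transpose therefore has the stated compatibilities.

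The homotopy colimit over $\Delta_+^\op$ is computed by fat realization. Indeed, fat realization preserves levelwise weak equivalences, so it suffices to see that the natural map $\|W\|\to\colim W$ is a weak equivalence on cell complexes. On $W=\cI(a,-)\times\Delta_+(-,[n])\times K$ this map projects away a factor $\Delta^n$, and Corollary~\ref{cor:gluing} gives the general case.

Evaluation defines a map $\|X^{\Delta^\bullet}\times M\|\to X\times M$. Its composites with the realizations of the two maps of the zigzag are $\widetilde X\times M\to X\times M$ and the counit of the homotopy colimit. So $\tau$ is represented by $\widetilde X\times M\to X\times M$, which is a weak equivalence by Proposition~\ref{prop:fat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The inclusion of the vertex $0$ in $N\cH$ is a sequential composite of pushouts of one-dimensional horns. So $\Hot$ is archimedean by Proposition~\ref{prop:density} and Lemma~\ref{lem:tensor}(ii). In particular, $F(\Delta^0)$ is archimedean for every cocontinuous $F\colon\Hot\to\DD$.

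Proposition~\ref{prop:invariance} gives a functor $M\mapsto-\otimes M$ in the other direction, and $\Delta^0\otimes M\cong M$. For cocontinuous $F$, Proposition~\ref{prop:density} and the mate of $F$ for $\el_+X\to\cI$ give
\[
 F(X)\cong F(X\otimes\Delta^0)\cong X\otimes F(\Delta^0).
\]
These isomorphisms are natural in $F$ and in maps of diagrams, hence also in the morphisms of $\Hot(\cI)$. They respect restriction by pasting of mates. So the two functors are inverse equivalences.
\end{proof}

\section{Models of homotopy type theory in higher toposes}\label{sec:models}

Fix a small simplicial category $\cC$. In \S\ref{ssec:cubical} we compare $\sPSh(\cC)$ with a cubical model of HoTT. In \S\ref{ssec:modality} we obtain a modality whose modal types present $\sPSh(\cC)$. We cut down to sheaves in \S\ref{ssec:sheaves} and construct sheafification in \S\ref{ssec:sheafification}.

\subsection{Cubical presheaves}\label{ssec:cubical}

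\begin{con}
Consider the category of pairs $(c,P)$, where $c\in\cC$ and $P$ is a finite product of nonempty finite ordinals. A morphism $(c',P')\to(c,P)$ consists of a monotone map $P'\to P$ and a simplicial map $NP'\to\cC(c',c)$. Let $\EE$ be the category of presheaves on this category.

Presheaves on the full subcategory of pairs $(c,[n])$ are exactly the objects of $\sPSh(\cC)$. Restriction $T\colon\EE\to\sPSh(\cC)$ therefore has adjoints $T_!\dashv T\dashv T_*$, with $TT_!\cong\id\cong TT_*$.
\end{con}

Write $h_c$ for the representable at $(c,[0])$, and $\Delta^n\in\EE$ for the presheaf of monotone maps $P\to[n]$. The representable at $(c,[n])$ is $h_c\times\Delta^n$. A subcomplex $K$ of a simplex, such as a boundary or a horn, gives the subobject $K\subset\Delta^n$ of maps whose image is a face in $K$. A map $P\to[n]$ factors uniquely as a surjection onto an ordinal followed by an injection. It follows that $T_!(y(c)\times K)\cong h_c\times K$.

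The interval $I=\Delta^1$ has disjoint endpoints $\delta_0,\delta_1$ and both connections, and $I\times-$ preserves representables. We take all decidable sieves as cofibrations. This is the setting of the following standard result; see \cite[\S3.1]{CHS} for this generality and \cite{GS} for the description by lifting properties.

\begin{thm}[\cite{CCHM,OP,LOPS,CHM}]\label{thm:cubical}
There is a model of HoTT with contexts in $\EE$ whose types are families with a uniform filling structure. Its universes $\mathcal U_i$ classify the $V_i$-small types, contain the natural numbers, and are closed under finite sums and pushouts. Its identity types are equivalent to path types. A map admits a filling structure if and only if it lifts against $m\pp\delta_e$ for all decidable monomorphisms $m$ and $e=0,1$. A type is contractible if and only if its projection lifts against all decidable monomorphisms.
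\end{thm}

We call maps with these two lifting properties \textbf{fibrations} and \textbf{trivial fibrations} in $\EE$. An \textbf{equivalence} of types is a fibrewise $I$-homotopy equivalence. A \textbf{$T$-equivalence} is a map of $\EE$ that $T$ sends to a weak equivalence. We write $[-,-]$ for homotopy classes of maps and $\Ho$ for the homotopy category of $\sPSh(\cC)$.

Put $R=T_*B^*$, so that $BT\dashv R$ and $TR\cong B^*$.

\begin{lem}\label{lem:TR}\leavevmode
\begin{enumerate}
\item The functors $T$ and $R$ preserve fibrations and trivial fibrations.
\item If $q$ is a fibration, then $Rq$ lifts against every decidable monomorphism that is a $T$-equivalence.
\item For fibrant $Y$ and any $Z\in\EE$, we have natural bijections $[Z,RY]\cong[BTZ,Y]\cong\Ho(TZ,Y)$.
\end{enumerate}
\end{lem}
\begin{proof}
The maps $h_c\times\partial_n$ are decidable monomorphisms, so $T$ preserves trivial fibrations. For $k<n$, let $r\colon[n]\times[1]\to[n]$ agree with the projection except that $r(k+1,0)=k$. It sends $\Delta^n\times\{0\}\cup\Lambda^n_k\times I$ into $\Lambda^n_k$ and is the identity at the other end. So in $\EE$ the horn inclusion is a retract of its pushout product with $\delta_0$. The case $k=n$ is dual. Thus $T$ preserves fibrations.

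The functor $BT$ sends decidable monomorphisms to cofibrations and $T$-equivalences to weak equivalences. This proves (ii) and shows that $R$ preserves trivial fibrations. Each $m\pp\delta_e$ is a $T$-equivalence by Corollary~\ref{cor:gluing}, so $R$ preserves fibrations. Part (iii) holds because $BT(Z\times I)$ is a cylinder object for the cofibrant replacement $BTZ$ of $TZ$.
\end{proof}

\subsection{The presheaf model}\label{ssec:modality}

Put $D=RT$, with left adjoint $Q=T_!BT$. The augmentation $b$ transposes to natural maps
\[
 \beta_Y\colon Y\to B^*Y\cong TRY,\qquad
 \eta_X\colon X\to DX,\qquad
 \epsilon_X\colon QX\to X.
\]
Here $T\eta_X\cong\beta_{TX}$ and $T\epsilon_X\cong b_{TX}$. In particular, $\epsilon_X$ is always a $T$-equivalence.

\begin{lem}\label{lem:idempotent}
For fibrant $Y\in\sPSh(\cC)$, the map $\beta_Y$ is a weak equivalence and $\eta_{RY}$ is an equivalence. For fibrant $X\in\EE$, both $\eta_{DX}$ and $D\eta_X$ are equivalences.
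\end{lem}
\begin{proof}
For cofibrant $K$, the map $[K,Y]\to[K,B^*Y]\cong[BK,Y]$ induced by $\beta_Y$ is precomposition with $b_K$. It is bijective, so $\beta_Y$ is a weak equivalence. For $Z\in\EE$, the map
\[
 [BTZ,Y]\cong[Z,RY]\longrightarrow[Z,RTRY]\cong[BTZ,B^*Y]\cong[BBTZ,Y]
\]
induced by $\eta_{RY}$ is precomposition with $B(b_{TZ})$. It too is bijective, so $\eta_{RY}$ is a homotopy equivalence. Taking $Y=TX$ handles $\eta_{DX}$. Finally, $D\eta_X\cong R\beta_{TX}$ is a homotopy equivalence by Lemma~\ref{lem:TR}(iii).
\end{proof}

The functor $D$ acts on types. An element of $D\Gamma$ at a representable $h$ is a map $\gamma\colon Qh\to\Gamma$. For a type $A$ over $\Gamma$, the fibre of $D(\Gamma.A)\to D\Gamma$ at $\gamma$ is the set of sections of $\gamma^*A$. This description is strictly stable under substitution, and it preserves $V_i$-smallness because $Qh$ is small. The map is a fibration by Lemma~\ref{lem:TR}. We take the resulting filling structure for the generic type over $\mathcal U_i$ and pull it back to every other $V_i$-small type.

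Let $D_\Gamma A$ be the pullback of this type along $\eta_\Gamma$. It comes with a unit $A\to D_\Gamma A$, and $A$ is \textbf{modal} if the unit is an equivalence. This condition does not depend on the filling structures.

We use a theorem of Coquand, Ruch, and Sattler \cite[\S2]{CRS}, in the form stated in \cite[\S2.3]{CHS}. Suppose a pointed endofunctor acts on types as above, preserving the terminal object and context extension up to isomorphism. Suppose also that the two canonical maps $D_\Gamma A\to D_\Gamma D_\Gamma A$ are always equivalences. Then $A\mapsto D_\Gamma A$ is a left exact modality, and the subtype $\mathcal U_i^D$ of modal types in $\mathcal U_i$ is itself modal. In particular, modal types are closed under $\Sigma$-types, identity types, and products over arbitrary types.

\begin{prop}
The operation $A\mapsto D_\Gamma A$ satisfies these hypotheses.
\end{prop}
\begin{proof}
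As a right adjoint, $D$ preserves limits. It remains to check the two maps for the generic types, so we may assume $\Gamma$ fibrant. The type $D_\Gamma D_\Gamma A$ is the pullback of $DD(\Gamma.A)\to DD\Gamma$ along $D\eta_\Gamma\circ\eta_\Gamma=\eta_{D\Gamma}\circ\eta_\Gamma$. The two maps are those induced on fibres by the square
\[
\begin{tikzcd}
D(\Gamma.A)\ar[r]\ar[d,two heads]&DD(\Gamma.A)\ar[d,two heads]\\
D\Gamma\ar[r]&DD\Gamma
\end{tikzcd}
\]
with horizontal maps $\eta D$ or $D\eta$ respectively. All four objects are fibrant, and the horizontal maps are equivalences by Lemma~\ref{lem:idempotent}. Such a square is a fibrewise equivalence \cite[\S4.7]{UF}.
\end{proof}

For a type $A$ over $\Gamma$ and any $Z\to\Gamma$, let $\Sec(Z,A)$ be the simplicial set whose $n$-simplices are the sections of $A$ over $Z\times\Delta^n$. By the retraction in the proof of Lemma~\ref{lem:TR}, the functor $\Sec(-,A)$ sends decidable monomorphisms to Kan fibrations. In both variables, $\Sec$ sends homotopies over $\Gamma$ to simplicial homotopies.

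\begin{lem}\label{lem:sections}\leavevmode
\begin{enumerate}
\item If $A$ is modal, then $\Sec(-,A)$ sends $T$-equivalences over $\Gamma$ to weak equivalences.
\item A map $f$ of modal types over $\Gamma$ is an equivalence if the maps $\Sec(h_c,f)$, indexed by all $c$ and all $h_c\to\Gamma$, form a family of weak equivalences.
\item A modal proposition over $\Gamma$ has a section if it has a family of sections over the maps $h_c\to\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Replace $A$ by $D_\Gamma A$. The mapping cylinder factors any map into a decidable monomorphism and a homotopy equivalence over its codomain. So it suffices to treat a decidable monomorphism $m$ that is a $T$-equivalence. Then each $m\pp\partial_n$ is another, by Corollary~\ref{cor:gluing}. Hence $\Sec(m,D_\Gamma A)$ is a trivial fibration by Lemma~\ref{lem:TR}(ii).

(ii) Using the mapping path space, assume that $f$ is a fibration. The simplicial set $\Sec(h_c,A)$ is the fibre of $T(\Gamma.A)(c)\to T\Gamma(c)$ over the given vertex. So $Tf$ restricts to a trivial fibration over the vertices of $T\Gamma$, and it is trivial by Lemma~\ref{lem:fibres}. Then $Df$ and its pullback $D_\Gamma f$ are trivial fibrations. Since the types are modal, $f$ is an equivalence.

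(iii) An inhabited proposition is contractible. Apply (ii) to the map into the unit type.
\end{proof}

\subsection{The sheaf model}\label{ssec:sheaves}

Let $p$ be a map of small simplicial presheaves. We may replace it by a fibration between fibrant objects. Put $p_0=p$, let $p_{n+1}$ be a fibration replacing the diagonal of $p_n$, and let $p_\infty=\sum_np_n$.

\begin{defn}\label{defn:sheaf}
A fibrant $Y\in\sPSh(\cC)$ is a \textbf{sheaf} if $\Ho(-,Y)$ inverts every pullback of $p_\infty$.
\end{defn}

By right properness, this depends only on the weak equivalence class of $p$. The class of pullbacks is closed under products with simplicial sets, so classically this is the usual locality condition on mapping spaces.

\begin{con}
Let $\Phi_0$ be the type over $\Theta_0$ given by the fibration $Rp$. Define
\[
 \Theta_{n+1}=\textstyle\sum_{\theta:\Theta_n}\Phi_n\theta\times\Phi_n\theta,
 \qquad
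 \Phi_{n+1}(\theta,x,y)=\Path(x,y).
\]
Summing over $n$ gives a small closed type $\Theta$ and a small type $\Phi$ over it. A type $A$ is \textbf{null} if the constant map $A\to(\Phi\theta\to A)$ is an equivalence for all $\theta:\Theta$. It is \textbf{local} if it is modal and null. Let $\mathcal U_i^\loc$ be the subtype of local types in $\mathcal U_i$.
\end{con}

\begin{prop}\label{prop:local-model}
The local types form a model of HoTT with universes $\mathcal U_i^\loc$.
\end{prop}
\begin{proof}
Null types, like modal types, are closed under $\Sigma$-types, identity types, and products over arbitrary types \cite[\S2]{RSS}. A subtype of a univalent universe is univalent. It remains to show that $\mathcal U_i^\loc$ is local. It is modal, because $\mathcal U_i^D$ is modal and so is the proposition that a given modal type is null.

For $\theta:\Theta$, we claim that $A\mapsto\prod_{y:\Phi\theta}Ay$ is inverse to the constant map $\mathcal U_i^\loc\to(\Phi\theta\to\mathcal U_i^\loc)$. On constant families this follows from nullity and univalence. For any family $A$ and any $x:\Phi\theta$, we have
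\[
 \textstyle\prod_{y}Ay\;\simeq\;\prod_y\bigl(\Path(x,y)\to Ay\bigr)\;\simeq\;Ax,
\]
since $\Path(x,y)$ is again a fibre of $\Phi$. Univalence gives the claim.
\end{proof}

\begin{prop}\label{prop:presents}
A closed modal type $X$ is local if and only if $TX$ is a sheaf.
\end{prop}
\begin{proof}
The constant map $X\to(\Phi\theta\to X)$ is an equivalence over $\Theta$ if and only if it is bijective on fibrewise homotopy classes of maps from every $Z\to\Theta$. By adjunction, this says that
\[
 [Z,X]\to[Z\times_\Theta\Theta.\Phi,\,X]
\]
is always bijective. Since $X$ is modal, $[-,X]\cong\Ho(T-,TX)$ by Lemma~\ref{lem:TR}(iii). The functor $T$ preserves pullbacks, and every object over $T\Theta$ comes from one over $\Theta$ because $TT_!\cong\id$. So $X$ is local if and only if $\Ho(-,TX)$ inverts all pullbacks of $T(\Theta.\Phi)\to T\Theta$.

This fibration is weakly equivalent to $p_\infty$. Indeed, $TRp$ is weakly equivalent to $p$ by Lemma~\ref{lem:idempotent}, and $T$ preserves sums, pullbacks, fibrations, and homotopy equivalences.
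\end{proof}

\subsection{Sheafification}\label{ssec:sheafification}

To obtain inductive types and pushouts, we need a reflection onto the local types within each universe. We first build it over one small context, with no regard for stability under substitution. Univalence and Lemma~\ref{lem:sections}(iii) then make it global. The first step uses a small object argument by trees, in the manner of \cite{CHM,Swa}.

\begin{lem}\label{lem:trees}
Let $(K_s\to L_s)_{s\in S}$ be a family of decidable monomorphisms in a presheaf category. Every object $X$ has a map $X\to X'$ such that $X'$ has extensions along the family, and $X\to X'$ lifts against every map with the right lifting property against the family. If all the data are $V_i$-small, so is $X'$.
\end{lem}
\begin{proof}
Define well-founded trees sorted by the objects $a$ of the indexing category. A tree of sort $a$ is an element of $X(a)$ or a triple $(s,l,k)$. Here $l\in L_s(a)\setminus K_s(a)$, and $k$ assigns a tree of the same sort to each element of $K_s$. Restrict leaves as in $X$, and put
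\[
 (s,l,k)\cdot f=\begin{cases}k(l\cdot f)&\text{if }l\cdot f\in K_s,\\ (s,l\cdot f,k)&\text{otherwise.}\end{cases}
\]
The trees in which, hereditarily, every $k$ commutes with restriction form a presheaf $X'$. A map $k\colon K_s\to X'$ extends to $L_s$ by $l\mapsto(s,l,k)$.

Given a lifting problem for $X\to X'$, define a diagonal $d$ by recursion on trees, proving at the same time that it commutes with restriction. At $(s,l,k)$ the induction hypothesis makes $dk$ a map of presheaves, and so gives a lifting problem for $K_s\to L_s$. Let $d(s,l,k)$ be the value at $l$ of its chosen solution.
\end{proof}

For $\theta\colon h_c\to\Theta$, let $m_\theta$ be the inclusion of $h_c.\Phi\theta$ into the mapping cylinder of its projection to $h_c$. Each $\gamma\colon h_c\to\Gamma$ makes $m_\theta$ a map over $\Gamma$.

\begin{lem}\label{lem:local-lifting}
A modal type $C$ over $\Gamma$ is local if and only if its sections extend along the family of maps $m_\theta\pp\partial_n$, indexed by $(c,\gamma,\theta,n)$. In that case they extend along $m_\theta\pp m$ for every decidable monomorphism $m$.
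\end{lem}
\begin{proof}
Let $\pi$ be the mapping path fibration of $C\to(\Phi\theta\to C)$. It is a map of modal types over $\Gamma\times\Theta$, and $C$ is local exactly when $\pi$ is a trivial fibration. Extension problems along $m_\theta\pp m$ transpose to lifting problems of $h_c\times m$ against $\pi$ over $(\gamma,\theta)$. So locality implies all the extension properties. The converse is Lemma~\ref{lem:sections}(ii).
\end{proof}

\begin{lem}\label{lem:reflection}
Let $\Gamma$ be fibrant and let $A$ be a type over $\Gamma$, both $V_i$-small. There is a map $\iota\colon A\to A'$ into a $V_i$-small local type with the following property. For every type $\Xi$ over $\Gamma$ and every local type $C$ over $\Gamma.\Xi$, precomposition $(A'\to C)\to(A\to C)$ is an equivalence.
\end{lem}
\begin{proof}
The functor $T_!$ sends the generating cofibrations, and hence all cofibrations, to decidable monomorphisms. So $Q$ preserves decidable monomorphisms. Apply Lemma~\ref{lem:trees} in $\EE_{/\Gamma}$ to $X=\Gamma.A$ and the following maps:
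\begin{enumerate}[label=(\alph*)]
\item the inclusions $h_c\times\Lambda^n_k\to h_c\times\Delta^n$, for all maps $h_c\times\Delta^n\to\Gamma$;
\item the maps $Q(m_\theta\pp\partial_n)$, for all $(c,\gamma,\theta,n)$, placed over $\Gamma$ by means of $\epsilon$ and $\gamma$.
\end{enumerate}
We obtain $X\to X'\to\Gamma$. By (a), $TX'\to T\Gamma$ is a fibration between fibrant objects. So $DX'\to D\Gamma$ is a fibration between closed modal types, by Lemmas~\ref{lem:TR} and~\ref{lem:idempotent}. Its pullback along $\eta_\Gamma$ is a $V_i$-small modal type $A'$. Sections of $A'$ over $Z$ correspond to maps $QZ\to X'$ over $\Gamma$. Hence $A'$ is local, by (b) and Lemma~\ref{lem:local-lifting}.

Let $\iota$ be the composite $X\to X'\to\Gamma.A'$. The second map is a $T$-equivalence, by right properness and the fact that $\beta_{TX'}$ and $\beta_{T\Gamma}$ are weak equivalences.

Now let $C$ be local over $\Gamma$. The functor $\Sec(-,C)$ sends the maps (a) to trivial fibrations by Lemma~\ref{lem:sections}(i). It does the same for each $m_\theta\pp\partial_n$, by Lemma~\ref{lem:local-lifting} with $m=\partial_n\pp\partial_k$. Since $\epsilon$ is a $T$-equivalence, it does the same for the maps (b). In other words, the maps $C^{\Delta^k}\to C^{\partial\Delta^k}$ over $\Gamma$ lift against (a) and (b). They therefore lift against $X\to X'$. Together with Lemma~\ref{lem:sections}(i), this shows that $\Sec(\iota,C)$ is a weak equivalence.

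Finally, let $C$ be local over $\Gamma.\Xi$ and let $Z$ be any type over $\Gamma.\Xi$. Apply the previous paragraph to the local type $\prod_\Xi(Z\to C)$ and pass to connected components. We find that $(A'\to C)\to(A\to C)$ is bijective on fibrewise homotopy classes of maps from $Z$. So it is an equivalence.
\end{proof}

\begin{prop}\label{prop:sheafification}
The local types are the modal types of a modality that preserves each universe $\mathcal U_i$.
\end{prop}
\begin{proof}
For $j\ge i$ and $A:\mathcal U_i^D$, consider the type
\[
 \textstyle\sum_{A':\mathcal U_i^\loc}\ \sum_{\iota:A\to A'}\ \prod_{C:\mathcal U_j^\loc}
 \operatorname{isEquiv}\bigl(-\circ\iota\colon(A'\to C)\to(A\to C)\bigr).
\]
It is modal, and it is a proposition by univalence. By Lemma~\ref{lem:sections}(iii), it suffices to give a section over each $\gamma\colon h_c\to\mathcal U_i^D$.

Let $y(c)\to Y_c$ be the functorial fibrant replacement. Then $\Gamma_c=RY_c$ is small and fibrant, and $h_c\to Dh_c\to\Gamma_c$ is a $T$-equivalence by Lemma~\ref{lem:idempotent}. Since $\mathcal U_i^D$ is modal, $\gamma$ factors through $\Gamma_c$ up to homotopy, by Lemma~\ref{lem:sections}(i). Lemma~\ref{lem:reflection} with $\Xi=\mathcal U_j^\loc$ gives a section over $\Gamma_c$. Restrict it to $h_c$ and transport along the homotopy.

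By uniqueness, the resulting reflection does not depend on $j$. Precomposing with $D$ gives a reflection of $\mathcal U_i$ onto $\mathcal U_i^\loc$. A reflective subuniverse closed under $\Sigma$-types is a modality \cite[\S1]{RSS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take the model of Proposition~\ref{prop:local-model}. By Lemma~\ref{lem:idempotent} and Proposition~\ref{prop:presents}, $T$ and $R$ restrict to functors between closed local types and sheaves. They preserve size. The first preserves homotopy equivalences, and the second sends weak equivalences to equivalences by Lemma~\ref{lem:TR}(iii). The natural maps $\eta\colon\id\to RT$ and $\beta\colon\id\to TR$ are equivalences and weak equivalences on these objects. All of this holds for families as well, so the closed local types present the homotopy theory of sheaves.

Apply the modality of Proposition~\ref{prop:sheafification} to the natural numbers, finite sums, and pushouts of Theorem~\ref{thm:cubical}. Sections of a local family over the reflection of a type are equivalent to sections over the type itself. This gives the elimination rules. The computation rules are identities in local types, so they too can be checked before reflecting.
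\end{proof}

\section{The equivariant model structure and excluded middle}\label{sec:equivariant}

Let $\cSet$ be the category of cartesian cubical sets, with the constructive form of the equivariant model structure \cite[\S\S1.6.2, 5]{ACCRS}. Its cofibrations are the decidable monomorphisms. Its prederivator is defined, like $\Hot$, by inverting levelwise weak equivalences. We construct the obstruction in \S\ref{ssec:obstruction} and prove Theorem~\ref{thm:C} in \S\ref{ssec:comparison}.

Recall the fibrations. A decidable subobject $C\subset I^n$ and a map $\zeta\colon I^n\to I^k$ determine an \emph{open box} $O\subset I^n\times I^k$, the union of $C\times I^k$ and the graph of $\zeta$. A fibration has chosen lifts against these inclusions. The lifts must be compatible with pulling an open box back along $\alpha\times\sigma$, for every map of cubes $\alpha$ and every permutation $\sigma$ of the coordinates of $I^k$.

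\subsection{A fibration that decides a proposition}\label{ssec:obstruction}

\begin{con}\label{con:obstruction}
Given a proposition $\varphi$, let $G$ be the quotient of $\mathbb Z/2$ by the subgroup $\{0\}\cup\{1\mid\varphi\}$. Thus $1=0$ in $G$ exactly when $\varphi$ holds.

An $n$-cube of the cubical set $\Gamma$ is a $G$-valued function $\gamma$ on pairs of vertices of $I^n$ such that
\[
 \gamma(v,v')+\gamma(v',v'')=\gamma(v,v'').
\]
An $n$-cube of the cubical set $P$ consists of such a $\gamma$, a $G$-valued function $t$ on the vertices, and a \emph{decidable} reflexive relation $\rho$ on the vertices, such that
\[
 \rho(v,v')\quad\text{implies}\quad t(v')=t(v)+\gamma(v,v').
\]
Maps of cubes act by restriction along the induced maps of vertices. Let $\pi\colon P\to\Gamma$ be the projection.
\end{con}

\begin{lem}\label{lem:obstruction-fibrant}
The object $\Gamma$ is fibrant and $\pi$ is a fibration.
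\end{lem}
\begin{proof}
Evaluation at $(0,1)$ and $(1,0)$ is a natural bijection from maps $I^2\to I^m$ to pairs of vertices of $I^m$. Say that a pair of vertices \emph{lies in} a subobject if the corresponding square does. This is decidable for decidable subobjects and is stable under pullback.

Fix an open box $O$. For a vertex $x=(v,w)$ of $I^n\times I^k$, put $\bar x=(v,\zeta v)$, and call $x$ \emph{free} if $v\notin C$. Every pair $(\bar x,\bar x')$ lies in $O$. So does $(\bar x,x)$ when $x$ is not free.

Given $\gamma\colon O\to\Gamma$, put $a(x)=0$ if $x$ is free and $a(x)=\gamma(\bar x,x)$ otherwise. Then
\[
 (x,x')\mapsto-a(x)+\gamma(\bar x,\bar x')+a(x')
\]
defines a cube of $\Gamma$. It agrees with $\gamma$ on the graph of $\zeta$, where $a$ vanishes. It also agrees with $\gamma$ on $C\times I^k$, by the cocycle identity on $I^m\times I^k$ for each $I^m\to C$.

Next suppose given $\gamma\colon I^n\times I^k\to\Gamma$ and a lift $(t,\rho)$ over $O$. Extend $t$ to the free vertices by $t(x)=t(\bar x)+\gamma(\bar x,x)$. This is consistent when $x=\bar x$. Define $\rho(x,x')$ to be
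\begin{itemize}
\item the given value, if the pair $(x,x')$ lies in $O$;
\item $\rho(\bar x,\bar x')$, if $x$ and $x'$ are both free;
\item false, otherwise.
\end{itemize}
If the first two clauses both apply, then $x=\bar x$ and $x'=\bar x'$, so they agree. The relation is decidable and reflexive. The required implication is given in the first case. In the second, $\rho(\bar x,\bar x')$ implies
\[
 t(x')=t(\bar x)+\gamma(\bar x,\bar x')+\gamma(\bar x',x')=t(x)+\gamma(x,x').
\]

Both fillers are defined using only the given data, the operation $x\mapsto\bar x$, freeness, and membership in $O$. All of these commute with pullback along $\alpha\times\sigma$, so the fillers are uniform and equivariant.
\end{proof}

\begin{lem}\label{lem:obstruction}
The diagonal $P\to P\times_\Gamma P$ is a weak equivalence, and every map from a discrete cubical set to $\Gamma$ lifts to $P$. If $\pi$ is a weak equivalence, then $\varphi\lor\neg\varphi$.
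\end{lem}
\begin{proof}
Take $n$-cubes $(t_0,\rho_0)$ and $(t_1,\rho_1)$ over the same $\gamma$, and a map $r\colon I^n\to I$. Put $t(v)=t_{r(v)}(v)$, and let $\rho(v,v')$ mean that $r(v)=r(v')$ and $\rho_{r(v)}(v,v')$. This defines a homotopy over $\Gamma$ between the two projections $P\times_\Gamma P\to P$. So the diagonal is a homotopy equivalence. The second claim holds because $\Gamma$ has just one vertex, and that vertex lifts.

If $\pi$ is a weak equivalence, it is a trivial fibration and has a section $s$. Let $\gamma$ be the edge with $\gamma(0,1)=1$, and write $s(\gamma)=(\gamma,t,\rho)$. The two endpoints of $\gamma$ are equal, so $t(0)=t(1)$. If $\rho(0,1)$ holds, then $1=0$ in $G$, which gives $\varphi$. Conversely, $\varphi$ makes $\gamma$ degenerate. Then $s(\gamma)$ is degenerate, and $\rho(0,1)$ holds by reflexivity. Thus $\varphi$ is equivalent to the decidable proposition $\rho(0,1)$.
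\end{proof}

\subsection{The comparison with simplicial sets}\label{ssec:comparison}

As in \cite[\S6.1]{ACCRS}, write $i^*\colon\cSet\to\sSet$ for triangulation and $i_!$ for its left adjoint.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Consider the following property of a homotopy theory.
\begin{quote}
$(*)$ A map $f\colon X\to Y$ is invertible if its homotopy diagonal is invertible and every map from a sum of points to $Y$ factors through $f$ up to homotopy.
\end{quote}
Simplicial sets satisfy $(*)$. Take $f$ to be a fibration between Kan complexes. The map $Y_0\to Y$ lifts up to homotopy, hence strictly. The projection $X\times_YX\to X$ is a trivial fibration, and so is its pullback along the lift $Y_0\to X$. This pullback is the family of fibres of $f$, so Lemma~\ref{lem:fibres} applies.

Property $(*)$ refers only to terminal objects, homotopy pullbacks, and sums. These are given by adjoints of restriction functors, so $(*)$ is invariant under equivalence of prederivators. It also transfers along a Quillen equivalence $i_!\dashv i^*$, since $i_!$ preserves discrete objects. Thus either (ii) or (iii) implies $(*)$ for $\cSet$. By Lemmas~\ref{lem:obstruction-fibrant} and~\ref{lem:obstruction}, this implies (i).

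Conversely, assume (i). The cofibrations in both categories are then all the monomorphisms. By \cite[\S6.1]{ACCRS}, both $i_!$ and $i^*$ are left Quillen. The arguments there proceed by a recursion over finite generalized horns and by explicit formulas for equivariant fillers, so they need no choice when fibrations come with lifting functions. Both functors therefore preserve weak equivalences and sums. To obtain (ii) and (iii), it suffices to show that the unit and counit are weak equivalences.

On $\Delta^n$ the unit is a map $\Delta^n\to(\Delta^1)^n$ between contractible objects. The general case follows by induction over skeleta.

For the counit we follow \cite[\S6.2]{ACCRS}, but without choosing representatives of orbits. Let $N$ be the $\Sigma_n$-set of nondegenerate $n$-cubes of $X$. By excluded middle and the skeletal decomposition given there, the $n$-skeleton of $X$ is obtained from the $(n-1)$-skeleton by a pushout of
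\[
 N\times_{\Sigma_n}\partial I^n\longrightarrow N\times_{\Sigma_n}I^n .
\]
The domain is $(n-1)$-skeletal. For the codomain, consider the inclusion $N/\Sigma_n\to N\times_{\Sigma_n}I^n$ of the initial vertices. It is the colimit, over the action groupoid of $N$, of copies of the open box $\vec0\colon1\to I^n$ and their permutations. Equivariant fibrations lift against this colimit, so it is a trivial cofibration. The counit is invertible at the discrete object $N/\Sigma_n$, and hence is a weak equivalence at $N\times_{\Sigma_n}I^n$.

By induction on $n$ and the gluing lemma, the counit is a weak equivalence at every $n$-skeletal object. Passing to the union of the skeleta proves it for $X$.
\end{proof}

\end{document}
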